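\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nod}{\mathrm{nod}}

\begin{document}

\title[Open GW invariants, mirror maps, and circle actions]{Open Gromov-Witten invariants, mirror maps, and circle actions for semi-Fano toric manifolds}
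\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a regular moment map fiber $L$ in a compact toric K\"ahler manifold $X$ whose anticanonical class is nef. Chan, Lau, Leung and Tseng expressed the open Gromov-Witten (GW) invariants of $(X,L)$ through the hypergeometric series that make up the mirror map. We give a short proof of their theorem. We show that the disc generating function of a toric divisor is a value of the circle-equivariant $J$-function of $X$ itself: take the terms of Chern number zero, restrict to a general point of the divisor, and set $z$ equal to the normal weight. The corresponding value of the $I$-function is $1$, so Givental's mirror theorem gives the formula. No disc is capped off, and neither Seidel representations nor degenerations are used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statements of results}
Throughout, $X$ is a compact toric K\"ahler manifold of complex dimension $n$ which is \emph{semi-Fano}, meaning that $-K_X$ is nef, and $L\subset X$ is a regular fiber of the moment map. Write $v_1,\dots,v_m$ for the primitive generators of the rays of the fan, $D_1,\dots,D_m$ for the toric prime divisors, and $\beta_1,\dots,\beta_m\in\pi_2(X,L)$ for the basic disc classes. For $d\in H_2(X,\Z)$ put $d_i=D_i\cdot d$. These numbers determine $d$ and satisfy $\sum_i d_iv_i=0$, and the Chern number of $d$ is $c_1(d)=\sum_i d_i$.

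Fukaya, Oh, Ohta and Ono \cite{FOOO1} attach to each disc class $\beta$ of Maslov index $2$ an \emph{open GW invariant} $n_1(\beta)\in\Q$, the virtual number of stable discs whose boundary passes through a given point of $L$. The coefficients of the disc potential of $X$ are the series $1+\delta_l$, where
$$\delta_l(q)=\sum_{\substack{\alpha\in H_2^\eff(X)\setminus\{0\}\\ c_1(\alpha)=0}} n_1(\beta_l+\alpha)\,q^\alpha .$$
On the mirror side one has the hypergeometric series
\begin{equation}\label{eq:g}
g_l(\check q)=\sum_{\substack{d\in H_2^\eff(X),\ c_1(d)=0\\ d_l<0,\ d_i\ge0\ (i\ne l)}}\frac{(-1)^{d_l}(-d_l-1)!}{\prod_{i\ne l}d_i!}\,\check q^d
\end{equation}
and the \emph{mirror map} $q=q(\check q)$, the invertible formal change of variables given by
\begin{equation}\label{eq:mirrormap}
q^d=\check q^d\exp\Big(-\sum_{i=1}^m d_i\,g_i(\check q)\Big).
\end{equation}
Our purpose is to give a short proof of the following theorem.

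\begin{thm}[Chan-Lau-Leung-Tseng {\cite[Theorem 1.1]{CLLT}}]\label{thm:main}
For every compact semi-Fano toric manifold $X$ and every $l=1,\dots,m$,
$$1+\delta_l(q)=\exp\big(g_l(\check q(q))\big),$$
where $\check q(q)$ denotes the inverse of \eqref{eq:mirrormap}.
\end{thm}

We deduce it from a formula for $n_1(\beta_l+\alpha)$ in terms of closed invariants of $X$. Let $S^1$ act on $X$ through $v_l$. It fixes $D_l$ pointwise and acts on its normal bundle with weight one. Let $\lambda$ be the equivariant parameter, and let $[p]\in H^{2n}_{S^1}(X)$ be the class of a point $p$ in the open orbit of $D_l$. If $\alpha\neq0$ is effective and $c_1(\alpha)=0$, then for degree reasons the equivariant one-point descendant invariants have the form
\begin{equation}\label{eq:a}
\big\langle [p]\,\psi^k\big\rangle^{S^1}_{0,1,\alpha}=a_k(\alpha)\,\lambda^{k+2},\qquad a_k(\alpha)\in\Q .
\end{equation}

\begin{thm}\label{thm:oc}
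For such $\alpha$, only finitely many $a_k(\alpha)$ are non-zero, and
$$n_1(\beta_l+\alpha)=\sum_{k\ge0}a_k(\alpha)=\Big\langle\frac{[p]}{\lambda(\lambda-\psi)}\Big\rangle^{S^1}_{0,1,\alpha}.$$
\end{thm}

\subsection{Outline of methods}
The two earlier unconditional proofs of Theorem \ref{thm:main} that we know both follow an idea of Chan \cite{Chan}: they complete each disc to a sphere in another toric variety. The original proof \cite{CLLT} uses a Seidel space, which need not be semi-Fano. Two comparisons of Kuranishi structures lead to the contribution of certain components of a moduli space of spheres. This contribution is then computed from McDuff's degeneration \cite{McDuff} and the formula of Gonz\'alez and Iritani \cite{GI1} for Seidel elements, which rests on the mirror theorem for a second Seidel space.

The later proof of Chan, Cho, Lau, Leung and Tseng \cite{CCLLT}, which also covers Gorenstein orbifolds, is the closest to ours. It confines the discs to a toric Calabi-Yau open subset of $X$ and then applies \cite{CCLT}. There the discs are capped off in a partial compactification, which is in general an orbifold, and the resulting closed invariants are extracted from the equivariant mirror theorem for toric stacks \cite{CCIT}. There are also two conditional approaches: \cite{CLLT11} assumes that the $\delta_l$ converge, and \cite{GI2} assumes a degeneration formula for discs.

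Here we leave the discs as they are and forget the boundary marked point. A stable disc of class $\beta_l+\alpha$ is a basic disc with a rational curve attached at its center, and the curve determines the disc. So one and the same space is a moduli space of discs and a moduli space of pointed rational curves, and it has two virtual classes. The disc problem has two more complex parameters: the node can move in the disc, and it can be smoothed. Hence the two equivariant virtual classes differ by the Euler class $\lambda(\lambda-\psi)$. Since $\psi$ turns out to be nilpotent, we may divide by this class, and Theorem \ref{thm:oc} follows.

Theorem \ref{thm:oc} says that $1+\delta_l$ is the value at $z=\lambda$ of the Chern number zero part of the $J$-function restricted to $p$. Every non-constant term in the same part of the $I$-function is divisible by $\lambda-z$. All that remains of the mirror theorem at $z=\lambda$ is therefore its exponential factor, and this factor is $\exp(g_l)$.

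\begin{rmk}\hfill
\begin{enumerate}
\item Writing a disc invariant as a descendant invariant evaluated at a torus weight is an old idea. For Aganagic-Vafa branes it goes back to Katz and Liu \cite{KL} and to Graber and Zaslow \cite{GZ}, who combined it with the equivariant mirror theorem; see also Fang and Liu \cite{FL}. In that setting the localization formula largely serves as the definition. Pandharipande, Solomon and Walcher \cite{PSW} proved and used such a formula for the real quintic. Our contribution is to prove one for the invariants of \cite{FOOO1}, although the torus acts freely on the moduli spaces defining them. Finite-dimensional Borel constructions were applied to toric discs by Kim, Lau and Zheng \cite{KLZ}, who take Theorem \ref{thm:main} as an input.
\item We rely on the Cho-Oh classification of smooth discs, on the general construction of virtual classes, and on Givental's mirror theorem for $X$. Both earlier proofs need these three ingredients in some form. No result of \cite{CLLT}, \cite{CCLLT}, \cite{CCLT} or \cite{GI1} is used. We do not revisit the statements in \cite{CLLT} about Seidel spaces and Seidel elements.
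\end{enumerate}
\end{rmk}

Sections \ref{sec:open} and \ref{sec:mirror} recall the three ingredients. Theorem \ref{thm:oc} is proved in Section \ref{sec:oc}, and Theorem \ref{thm:main} in Section \ref{sec:compute}.

\section{A review of open GW invariants}\label{sec:open}

From now on $l$ is fixed. Homology and cohomology have rational coefficients unless otherwise indicated.

\subsection{Stable discs}
The union of the open orbits of $X$ and of $D_l$ is $\C\times(\C^*)^{n-1}$. Choose coordinates $(w,y)$ on it such that $D_l=\{w=0\}$, the circle acts by $t\cdot(w,y)=(tw,y)$, and
$$L=\{|w|=1\}\times T,\qquad T=\{|y_1|=\dots=|y_{n-1}|=1\}.$$
We identify $T$ with $\{0\}\times T\subset D_l$ and take $p\in T$. Let $\Delta\subset\C$ be the closed unit disc.

\begin{thm}[Cho-Oh {\cite[Sections 5 and 6]{CO}}]\label{thm:CO}
A non-constant holomorphic map $(\Delta,\partial\Delta)\to(X,L)$ has Maslov index at least $2$. If the index is $2$, its class is one of the $\beta_i$, and $\partial\beta_i=v_i$. Up to reparametrization, the discs of class $\beta_l$ are
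$$u_y(\zeta)=(\zeta,y),\qquad y\in T,$$
and they are Fredholm regular.
\end{thm}

For $k=0,1$ let $\cM_k(\beta)$ be the moduli space of stable discs of class $\beta$ with $k$ boundary marked points and no interior ones. By Theorem \ref{thm:CO}, the forgetful map $\cM_1(\beta_l)\to\cM_0(\beta_l)$ is the projection $L\to T$. We orient $L$ and $T$ as these moduli spaces; this is the usual normalization $n_1(\beta_l)=1$.

Fix an effective class $\alpha\ne0$ with $c_1(\alpha)=0$, and put $\beta=\beta_l+\alpha$. Let $\Mbar_{0,1}(X,\alpha)$ be the space of genus $0$ stable maps $f\colon(C,x)\to X$ of class $\alpha$, let $\ev(f)=f(x)$, and set
$$M=\ev^{-1}(T)\subset\Mbar_{0,1}(X,\alpha).$$
This is a compact semialgebraic $S^1$-space. The following description is well known \cite{CO,FOOO1}; we include its proof.

\begin{lem}\label{lem:discs}
Attaching the center of $u_{f(x)}$ to the marked point of $f$ gives homeomorphisms
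$$M\cong\cM_0(\beta),\qquad M\times_TL\cong\cM_1(\beta).$$
For $f\in M$, the component of $C$ containing $x$ is mapped into $D_l$.
\end{lem}

\begin{proof}
A non-constant holomorphic sphere of Chern number $0$ has negative intersection with some $D_i$, so it lies in $D_i$. As $X$ is semi-Fano, all components of $f\in M$ have Chern number $0$. The last assertion follows, since $T$ meets no $D_i$ with $i\ne l$.

Now take an element of $\cM_k(\beta)$. It has a non-constant disc component, because $\partial\beta=v_l\ne0$. Its total Maslov index is $2$, so by Theorem \ref{thm:CO} there is exactly one such component, it is some $u_y$, and all spheres have Chern number $0$. By stability, each tree of spheres attached to a disc component is non-constant. Its image therefore lies in $\bigcup_iD_i$, which is disjoint from $L$, so no tree is attached to a constant disc. A maximal tree of constant discs would then have at most two special points, namely the node joining it to $u_y$ and the marked point. It would be unstable, so there are no constant discs. Finally, $u_y$ meets $\bigcup_iD_i$ only at its center. Hence there is exactly one tree of spheres, it is attached at the center, and its class is $\alpha$. The two maps in the statement are thus continuous bijections of compact Hausdorff spaces.
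\end{proof}

In particular no boundary nodes occur, and $\cM_k(\beta)$ has a virtual fundamental class of real dimension $n-1+k$. The invariant $n_1(\beta)$ is defined by
$$(\ev_0)_*[\cM_1(\beta)]^\virt=n_1(\beta)\,[L],$$
where $\ev_0$ is evaluation at the boundary marked point.

\subsection{Virtual classes}\label{sec:virtual}
We use the following general facts about moduli spaces of stable maps and of stable discs without boundary nodes. See \cite[Sections 5, 6 and 12--17]{FO}, \cite[Sections 7.1, 8.1 and A1]{FOOObook} and \cite{FOOOK}; for discs without boundary marked points see also \cite[Section 3]{Fukaya}.

\begin{enumerate}
\item[(K1)] \emph{Charts.} At finitely many points of the moduli space one chooses finite-dimensional spaces of $(0,1)$-forms, supported away from the special points. These are transplanted to nearby maps with the help of auxiliary marked points, and summed to give obstruction spaces $E$. If the linearized Cauchy-Riemann operator is onto modulo $E$, one obtains an oriented Kuranishi structure with charts $(V,E,\Gamma,s)$. Here $V$ is the manifold of nearby solutions of $\bar\partial u\in E$, $\Gamma$ is the automorphism group, and $s=\bar\partial$. The construction also applies to a family of targets over a closed manifold, and it commutes with restriction to a fiber.

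\item[(K2)] \emph{Gluing.} The locus in $V$ where a given interior node is not smoothed is a submanifold of real codimension $2$. It is the fiber product, over the target, of the solution spaces for the two sides of the node. As an oriented plane bundle, its normal bundle is the tensor product of the two tangent lines at the node. This description respects coordinate changes and orientations, closed curves being given their complex orientation.

\item[(K3)] \emph{Perturbation.} By induction over a good coordinate system, $s$ can be approximated by a multisection transverse to zero. Its weighted zero set represents the virtual class. In the absence of boundary, the resulting invariants depend neither on the multisection nor on the obstruction spaces.
\end{enumerate}

In particular, $n_1(\beta)$ may be computed with any choices, not only the torus-invariant ones of \cite{FOOO1}. Our moduli spaces are triangulable, hence neighborhood retracts, so we regard each virtual class as a homology class of the moduli space itself. As in the earlier proofs, we use the standard identification of the symplectic and algebraic closed GW invariants of a projective manifold \cite{LT,Siebert}.

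The next lemma is the virtual form of the self-intersection formula.

\begin{lem}\label{lem:euler}
Let $Y$ be a compact triangulable space with an oriented Kuranishi structure without boundary, with charts $(V,E,\Gamma,s)$ and virtual class $[Y]$. Suppose that each $V$ contains a closed, $\Gamma$-invariant, co-oriented submanifold $V'$ of a fixed even codimension, with $s^{-1}(0)\subset V'$. Suppose that the coordinate changes are transverse to these submanifolds and pull them back to one another, and that they and $\Gamma$ preserve the co-orientations. Let $[Y]'$ be the virtual class defined by the charts $(V',E|_{V'},\Gamma,s|_{V'})$, and let $\nu$ be the orbibundle on $Y$ given by the normal bundles of $V'\subset V$. Then
$$[Y]'=e(\nu)\cap[Y].$$
\end{lem}

\begin{proof}
Pass to a good coordinate system. Since $s^{-1}(0)\subset V'$, we may shrink each $V$ to a tubular neighborhood of $V'$, and we choose these neighborhoods compatibly by induction over the charts. Then $\nu$ extends over $V$ and has a tautological section $\sigma$ which cuts out $V'$ transversally. In the induction of (K3), perturb $s$ in each chart first along $V'$, then extend the perturbation to $V$, and then perturb away from $V'$. This gives a multisection $\tilde s$ which is transverse to zero both on $V'$ and on $V$.

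The cycle $\tilde s^{-1}(0)$ represents $[Y]$, and on each of its branches $\sigma$ is transverse to zero. Hence $\tilde s^{-1}(0)\cap\sigma^{-1}(0)$ represents $e(\nu)\cap[Y]$. It is also the zero set of $\tilde s|_{V'}$, which represents $[Y]'$.
\end{proof}

\section{Equivariant invariants and the toric mirror theorem}\label{sec:mirror}

\subsection{Equivariant invariants}
For an $S^1$-space $Y$ and $N\geq0$, let
$$Y_N=(Y\times S^{2N+1})/S^1\longrightarrow\bP^N$$
be the finite-dimensional Borel construction. The weight one representation gives the line bundle $\cO(1)$, and $\lambda=c_1(\cO(1))$. We use the same letter for an equivariant class on $Y$ and its restriction to $Y_N$.

The space $X_N$ is a projective manifold. For a curve class $d$ of the fiber $X$ we have $\Mbar_{0,1}(X_N,d)=\Mbar_{0,1}(X,d)_N$. Let $\psi$ be the first Chern class of the cotangent line $T_x^*C$. For $\gamma\in H^*_{S^1}(X)$, the invariant $\langle\gamma\,\psi^k\rangle^{S^1}_{0,1,d}\in\Q[\lambda]$ is defined, modulo $\lambda^{N+1}$, as the push-forward to $\bP^N$ of
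$$(\ev^*\gamma)\,\psi^k\cap[\Mbar_{0,1}(X_N,d)]^\virt .$$
The virtual complex dimension of $\Mbar_{0,1}(X,\alpha)$ is $n-2$, which explains \eqref{eq:a}. We shall work over $\bP^N$ with ordinary virtual classes, so no equivariant perturbations are needed.

\subsection{The mirror theorem}
Regard each $D_i$ as a class in $H^2_{S^1}(X)$. Omitting the usual logarithmic prefactors, the equivariant $I$- and $J$-functions are
\begin{align*}
I(\check q,z)&=\sum_{d\in H_2^\eff(X)}\check q^d\prod_{i=1}^m\frac{\prod_{j\le0}(D_i+jz)}{\prod_{j\le d_i}(D_i+jz)},\\
J(q,z)&=1+\sum_{d\in H_2^\eff(X)\setminus\{0\}}q^d\,\ev_*\Big(\frac{[\Mbar_{0,1}(X,d)]^\virt}{z(z-\psi)}\Big).
\end{align*}
Both are expanded in powers of $z^{-1}$, with coefficients in $H^*_{S^1}(X)$.

\begin{thm}[Givental {\cite[Theorem 0.2]{Givental}}; see also \cite{LLY}]\label{thm:mirror}
If $X$ is a compact semi-Fano toric manifold and $q(\check q)$ is the mirror map \eqref{eq:mirrormap}, then
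$$J(q(\check q),z)=\exp\Big(\frac1z\sum_{i=1}^mg_i(\check q)D_i\Big)\,I(\check q,z).$$
\end{thm}

The theorem is proved in \cite{Givental} equivariantly for the full torus, with the localization formula supplied by \cite{GP}; we have restricted it to $S^1$. With the prefactors removed, it says that if $I=1+\tau/z+O(z^{-2})$, then $I=e^{\tau/z}J$ under the substitution $q^d=\check q^de^{\tau\cdot d}$. To see that $\tau=-\sum_ig_iD_i$, note that the coefficient of $\check q^d$ in $I$ is $O(z^{-r})$ with $r=c_1(d)+\#\{i:d_i<0\}$. If $d\ne0$ and no $d_i$ is negative, then $\sum_id_iv_i=0$ forces $c_1(d)\ge2$. So $\tau$ comes from the classes with $c_1(d)=0$ and exactly one negative $d_i$, and the leading coefficient for such a class is $-D_i$ times its coefficient in $g_i$.

\section{Comparing open and closed invariants}\label{sec:oc}

This section proves Theorem \ref{thm:oc}. The circle acts trivially on $T$, so evaluation gives a map $M_N\to T$. Let $\theta\in H^{n-1}(M_N)$ be the pull-back of the class dual to the point $p\in T$.

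\subsection{First step: two virtual classes}
The space $M_N$ solves two moduli problems. By definition it is the fiber product $\Mbar_{0,1}(X_N,\alpha)\times_{X_N}T_N$, and as such it has a virtual class $[M_N]^\cl$. By Lemma \ref{lem:discs} it is also the space of unmarked stable discs of class $\beta$ in the fibers of $(X_N,L_N)\to\bP^N$, and as such it has a virtual class $[M_N]^\op$.

We use the same obstruction spaces for both problems. For the closed one, choose them at points of $M_N$, with values in the vertical tangent bundle. Take them so large that, at every $f\in M_N$, the fiberwise linearized operator is onto modulo $E$ even when restricted to vector fields vanishing at $x$. Vertical forms suffice for maps to $X_N$, because the horizontal directions are unobstructed, as $H^1(C,\cO_C)=0$. A solution of $\bar\partial f\in E$ projects to a holomorphic map of degree zero to $\bP^N$, so it lies in a fiber. We obtain charts $V^\cl$ of $\Mbar_{0,1}(X_N,\alpha)$ on which $\ev$ is a submersion. The class $[M_N]^\cl$ is defined by the charts
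$$V'=\ev^{-1}(T_N)\subset V^\cl .$$

For the disc problem, keep these forms and the auxiliary marked points on $C$, extend the forms by zero over $\Delta$, and stabilize $\Delta$ by one auxiliary interior point. The linearized operator on $\Delta\cup C$ is onto modulo $E$: solve first on $\Delta$, using the regularity of $u_y$, and then on $C$ with the prescribed value at $x$. We obtain charts $V$ defining $[M_N]^\op$. As long as the node between $\Delta$ and $C$ is not smoothed, $E$ depends only on the map on $C$ and is the obstruction space of the closed problem.

\begin{prop}\label{prop:classes}
We have
\begin{align}
\int_{[M_N]^\op}\theta\,\lambda^N&=n_1(\beta),\label{eq:op}\\
\int_{[M_N]^\cl}\theta\,\psi^k\lambda^{N-2-k}&=a_k(\alpha)\qquad(0\le k\le N-2),\label{eq:cl}\\
[M_N]^\cl&=\lambda(\lambda-\psi)\cap[M_N]^\op.\label{eq:compare}
\end{align}
\end{prop}

\begin{proof}
\textbf{(A) The open invariant.} The class $\lambda^N$ is dual to a point of $\bP^N$, so the left side of \eqref{eq:op} is the degree of $[\cM_0(\beta)]^\virt$ over $T$. Our obstruction spaces also define a Kuranishi structure on $\cM_1(\beta)$. Its charts are circle bundles over those of $\cM_0(\beta)$, the fiber being the boundary of the domain. Pulling back a transverse multisection shows that $[\cM_1(\beta)]^\virt$ is the preimage of $[\cM_0(\beta)]^\virt$. By Lemma \ref{lem:discs}, the map $\ev_0$ identifies the circle bundle $\cM_1(\beta)\to\cM_0(\beta)$ with the pull-back of $L\to T$. So the degree of $[\cM_0(\beta)]^\virt$ over $T$ equals the degree of $[\cM_1(\beta)]^\virt$ over $L$, which is $n_1(\beta)$.

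\smallskip
\noindent\textbf{(B) The closed invariants.} Capping with $\theta$ replaces the constraint $f(x)\in T_N=T\times\bP^N$ by the constraint $f(x)\in\{p\}\times\bP^N$. The latter submanifold of $X_N$ is dual to $[p]$. So the left side of \eqref{eq:cl} is $\int_{\bP^N}\langle[p]\psi^k\rangle^{S^1}_{0,1,\alpha}\,\lambda^{N-2-k}=a_k(\alpha)$.

\smallskip
\noindent\textbf{(C) The normal bundle.} Let $V^\nod\subset V$ be the locus where the node between $\Delta$ and $C$ is not smoothed. On this locus $E$ vanishes on $\Delta$, so the disc component is holomorphic, and by Theorem \ref{thm:CO} it is some $u_y$. A disc $u_y$ with an interior point $\zeta$ is the same thing as a point $(\zeta,y)$ of
$$H=\{|w|<1\}\times T\subset X .$$
Therefore (K2) identifies $V^\nod$ with $\ev^{-1}(H_N)\subset V^\cl$, and we have inclusions
$$V'=\ev^{-1}(T_N)\ \subset\ \ev^{-1}(H_N)=V^\nod\ \subset\ V ,$$
each of real codimension $2$. The data $E$, $\Gamma$ and $s$ of the disc problem restrict on $V'$ to those of the closed problem.

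Since $\ev$ is a submersion, the normal bundle of $V'$ in $V^\nod$ is the pull-back of the normal bundle of $T_N$ in $H_N$. This is the bundle of $w$-directions, namely $\cO(1)$. Along $V'$, the derivative of $u_y$ identifies the tangent line of the disc at the node with this same bundle. So by (K2) the normal bundle of $V^\nod$ in $V$ restricts to $\cO(1)\otimes T_xC$. Thus $V'\subset V$ has normal bundle
$$\nu\cong\cO(1)\oplus\big(\cO(1)\otimes T_xC\big),\qquad e(\nu)=\lambda(\lambda-\psi).$$

All these identifications commute with coordinate changes. They also respect orientations, because in both problems the orientation is the product of the given orientation of $T$ with complex orientations. Finally $s^{-1}(0)\subset V'$. Indeed, smoothing the node yields a disc component which either has class different from $\beta_l$ or carries at least two trees of spheres. Lemma \ref{lem:discs} excludes both for a holomorphic map, and it also places the node at the center of the disc. Now \eqref{eq:compare} follows from Lemma \ref{lem:euler}.
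\end{proof}

\subsection{Second step: dividing by the Euler class}

\begin{lem}\label{lem:nil}
If $2k>\dim_{\mathbb R}M$, then $\psi^k=0$ in $H^*_{S^1}(M)$, and hence in $H^*(M_N)$ for all $N$.
\end{lem}

\begin{proof}
Let $F\subset M$ be the fixed locus. The stabilizers on $M\setminus F$ are finite, so
$$H^{2k}_{S^1}(M,F)=H^{2k}(M/S^1,F)=0 .$$
It is therefore enough to show that $\psi^k$ vanishes in $H^*_{S^1}(F)=H^*(F)[\lambda]$. On each component of $F$ we have $\psi=\psi_0+c\lambda$, where $\psi_0\in H^2(F)$ and $c\in\Q$ is the weight of $T_x^*C$. Since $\psi_0^k=0$ for dimension reasons, it remains to see that $c=0$.

For $f\in F$, a connected finite cover of $S^1$ acts on $(C,x)$ so that $f$ is equivariant. It preserves the component $C_0$ containing $x$ and fixes its special points. If $f|_{C_0}$ is constant, then $C_0$ has at least three special points, so the action on $C_0$ is trivial. Otherwise, by Lemma \ref{lem:discs}, $f|_{C_0}$ is a finite map into $D_l$, which is fixed pointwise. Each orbit in $C_0$ is then connected and lies in a finite fiber, so again the action on $C_0$ is trivial. In both cases $c=0$.
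\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oc}]
By \eqref{eq:cl} and Lemma \ref{lem:nil}, we have $a_k(\alpha)=0$ whenever $2k>\dim_{\mathbb R}M$. Choose $N\geq2$ with $2(N-1)>\dim_{\mathbb R}M$. Then $\psi^{N-1}=0$, and Proposition \ref{prop:classes} gives
\begin{align*}
\sum_{k\ge0}a_k(\alpha)&=\int_{[M_N]^\op}\theta\,\lambda(\lambda-\psi)\sum_{k=0}^{N-2}\psi^k\lambda^{N-2-k}\\
&=\int_{[M_N]^\op}\theta\,\big(\lambda^N-\lambda\psi^{N-1}\big)=n_1(\beta).\qedhere
\end{align*}
\end{proof}

\section{Computing closed invariants by the mirror theorem}\label{sec:compute}

\subsection{Calculations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restrict the identity of Theorem \ref{thm:mirror} to the fixed point $p$, and keep only the classes of Chern number $0$. This is legitimate because the $g_i$ involve only such classes. We have $D_l|_p=\lambda$ and $D_i|_p=0$ for $i\ne l$.

The coefficient of $\check q^d$ in $I$ is divisible by $D_i$ whenever $d_i<0$. So a class $d\ne0$ with $c_1(d)=0$ contributes to $I|_p$ only if $d_i\ge0$ for all $i\ne l$, and then $d_l<0$. These are exactly the classes in \eqref{eq:g}. Writing $\xi=\lambda/z$ and using \eqref{eq:a}, we obtain
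\begin{equation}\label{eq:restricted}
1+\sum_{\substack{\alpha\ne0\\ c_1(\alpha)=0}}q^\alpha\sum_{k\ge0}a_k(\alpha)\,\xi^{k+2}
=e^{\xi g_l(\check q)}\bigg(1+\sum_d\frac{\xi(\xi-1)\cdots(\xi+d_l+1)}{\prod_{i\ne l}d_i!}\,\check q^d\bigg),
\end{equation}
where $q=q(\check q)$ and $d$ runs over the classes in \eqref{eq:g}.

On both sides the coefficient of each monomial in $\check q$ is a polynomial in $\xi$, so we may set $\xi=1$. By Theorem \ref{thm:oc}, the left side becomes $1+\delta_l(q)$. On the right, every $d$ has $d_l\le-2$: if $d_l=-1$, then $\sum_id_i=0$ and $\sum_id_iv_i=0$ would give $v_l=v_i$ for some $i\ne l$. Hence every term of the sum over $d$ contains the factor $\xi-1$, and the right side becomes $\exp(g_l(\check q))$.
\end{proof}

\subsection{Corollaries}
The description of the inverse mirror map and the open mirror theorem of \cite{CLLT} follow as they do there. The disc potential and the Hori-Vafa superpotential are the functions
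$$W^{\mathrm{LF}}_q=\sum_{l=1}^m(1+\delta_l(q))Z_l,\qquad W^{\mathrm{HV}}_{\check q}=\sum_{l=1}^m\check Z_l .$$
They are defined on the subvarieties of $(\C^*)^m$ cut out by $\prod_lZ_l^{d_l}=q^d$ and by $\prod_l\check Z_l^{d_l}=\check q^d$ respectively, where $d$ ranges over $H_2(X,\Z)$.

\begin{cor}[\cite{CLLT}]
The inverse mirror map is $\check q^d=q^d\prod_l(1+\delta_l(q))^{d_l}$. The change of coordinates $\check Z_l=\exp(g_l(\check q(q)))Z_l$ identifies $W^{\mathrm{HV}}_{\check q(q)}$ with $W^{\mathrm{LF}}_q$.
\end{cor}

\begin{proof}
For the first claim, substitute Theorem \ref{thm:main} into \eqref{eq:mirrormap}. For the second, the change of coordinates matches the two domains by \eqref{eq:mirrormap}, and it matches the two functions by Theorem \ref{thm:main}.
\end{proof}

\begin{ex}
As a check, we evaluate Theorem \ref{thm:oc} in one case without the mirror theorem. Let $X=\bP(K_{\bP^2}\oplus\cO_{\bP^2})$, let $D_l\cong\bP^2$ be the section with normal bundle $\cO(-3)$, and let $\alpha$ be the class of a line in $D_l$. The class $[p]$ restricts on $D_l$ to $\lambda$ times the point class, so the invariants are integrals over the pencil $\bP^1$ of lines $C$ through $p$. Let $h$ be the point class of this pencil. Then $\psi=h$, and the obstruction bundle $H^1(C,\cO(-3))$ has rank $2$, weight $1$ and first Chern class $-3h$. Hence
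$$\big\langle[p]\,\psi^k\big\rangle^{S^1}_{0,1,\alpha}=\int_{\bP^1}\lambda(\lambda^2-3\lambda h)\,h^k .$$
So $a_0(\alpha)=-3$, $a_1(\alpha)=1$, and $n_1(\beta_l+\alpha)=-2$. On the other side $g_l=-2\check q^\alpha+\cdots$, and the coefficient of $\check q^\alpha$ in \eqref{eq:restricted} is the identity $\xi^3-3\xi^2=-2\xi+\xi(\xi-1)(\xi-2)$.
\end{ex}

\end{document}
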